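\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmrk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\e}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\bp}{{\bf p}}
\newcommand{\pmi}{{\bf p}_-}
\newcommand{\ppl}{{\bf p}_+}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{The Degenerate Isoperimetric Problem in the Plane\\ for All Values of the Area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We consider curves that join the two non-degenerate zeros of a smooth potential $W\geq0$, enclose a prescribed Euclidean area, and have least length in the metric $W|dp|^2$. Dadok and Sternberg proved that such curves exist for areas close to that of a geodesic. We determine exactly which behavior of $W$ near its zeros guarantees existence for \emph{every} area. The criterion is the sign of an explicit number $b$ computed from a fourth order Taylor polynomial. If $b\leq0$, there is a minimizer for every area. If $b>0$, one can alter $W$ away from its zeros so that existence is confined to an arbitrarily short interval of areas. For every $W$ we also obtain traveling waves of the associated Hamiltonian system for a full interval of speeds around zero.

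\section{Introduction}

Let $W:\R^2\to[0,\infty)$ be a smooth function with exactly two zeros $\pmi$ and $\ppl$, the wells. Assume that $D^2W(\bp_\pm)$ is positive definite and that $W$ stays away from zero at infinity. With $F=\sqrt W$, we study the problem
\begin{equation}\label{mp}
m(A):=\inf\big\{E(\gamma):\ \gamma\text{ joins }\pmi\text{ to }\ppl,\ \mA(\gamma)=A\big\},
\end{equation}
where
\[
E(\gamma)=\int F(\gamma)|\gamma'|\,dt\qquad\text{and}\qquad\mA(\gamma)=\int_\gamma p_1\,dp_2 .
\]
We write $S(W)$ for the set of $A\in\R$ at which the infimum is attained. The difficulty is that a minimizing sequence can wind many times around a well at bounded cost, storing area that is lost in the limit.

The problem was introduced by Alama, Bronsard, Contreras, Dadok and Sternberg \cite{ABCDS}, who showed that $S(W)=\R$ when $W$ is exactly quadratic near both wells. For general $W$, the main theorem of Dadok and Sternberg \cite[Theorem 5.3]{DS} states that $S(W)$ contains some interval around the area of each unconstrained minimizing geodesic. They also studied potentials of the radial form $r^2+br^4$ near both wells. They observed that $S(W)=\R$ if $b<0$, and gave an example with $b$ large in which an intermediate range of areas is missing. They suggested that there should also be examples in which all large areas are missing. To our knowledge, these are the strongest earlier results on \eqref{mp}.

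Here we decide which wells guarantee existence on the whole range. To a well $\bp$ we attach two numbers. The first is $\Lambda(\bp)=\lm_1+\lm_2$, where $2\lm_1^2$ and $2\lm_2^2$ are the eigenvalues of $D^2W(\bp)$. It is the cost of storing a unit of area at $\bp$. We put $\Lambda=\min\Lambda(\bp_\pm)$ and call a well \emph{cheap} if $\Lambda(\bp)=\Lambda$. The second number, $b(\bp)$, is given by formula \eqref{bformula} in terms of the Taylor coefficients of order at most four. Our main result, Theorem \ref{main}, is the following alternative.
\begin{quote}\it
If $b(\bp)\leq0$ at some cheap well, then $S(W)=\R$. Otherwise, for every $\e>0$ there is a potential $\tilde W$, equal to $W$ near both wells, for which $S(\tilde W)$ has diameter less than $\e$.
\end{quote}
The first case covers standard potentials such as $|z^2-1|^2$ and $\frac14(1-|p|^2)^2+k^2p_2^2$, for which only the local theorem was available. It includes the borderline $b=0$, and so it contains both of the earlier results on all areas. The second case confirms the suggestion made in \cite{DS}. We also give a polynomial potential with $S(W)$ bounded. With no condition on $b$, we show that $S(W)$ is closed, and that it contains all large areas under a growth condition on $W$.

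The proof of existence begins with a fact from \cite{DS}: loss of area forces the Lagrange multiplier to equal $\pm\Lambda$. At this value a cheap well is an equilibrium of the Euler--Lagrange system in non-semisimple $1:-1$ resonance. It is classical that the dynamics near such a point depend on the sign of a quartic normal form coefficient \cite{So,vdM}, and $b$ plays that role here. We show that when $b\leq 0$, no orbit reaches the well with finite length.

Section 2 introduces a relaxed problem and Section 3 defines $b$. Non-existence is treated in Section 4 and existence in Section 5. In Section 6 we obtain traveling waves for the Hamiltonian system that motivated \cite{ABCDS}, at every speed in an interval around zero. The spectral hypothesis previously used to produce a non-zero speed is not needed.

\section{A relaxed form of the problem}

By a \emph{potential} we mean a $C^\infty$ function $W\geq0$ on $\R^2$ with zero set $Z=\{\pmi,\ppl\}$, such that $D^2W(\bp_\pm)>0$ and $\liminf_{|p|\to\infty}W(p)>0$. We write $(x,y)^\perp=(-y,x)$ and $\curl X=\partial_1X^{(2)}-\partial_2X^{(1)}$.

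When working near a well $\bp$, we translate and rotate so that $\bp=0$ and the Taylor expansion in homogeneous polynomials reads
\[
W\sim W_2+W_3+W_4+\cdots,\qquad W_2=\lm_1^2p_1^2+\lm_2^2p_2^2,\qquad\lm_1,\lm_2>0.
\]
Following \cite{ABCDS}, we introduce $q=\lm_1p_1^2+\lm_2p_2^2$ and $X_0=(-\lm_2p_2,\lm_1p_1)$. Then
\begin{equation}\label{X0}
|X_0|^2=W_2,\qquad\curl X_0=\Lambda(\bp),\qquad X_0\cdot\nabla q=0.
\end{equation}
Two smooth fields with the same constant curl $c$, given near $\pmi$ and $\ppl$, always agree near these points with one smooth field of curl $c$ on $\R^2$. Indeed, each has the form $(0,cp_1)+\nabla h$, and we may cut off $h$.

Since minimizers may be spirals of infinite Euclidean length, we use a wide class of competitors. A \emph{path} is a continuous map $\gamma$ from a compact interval to $\R^2$ that is locally absolutely continuous on $O=\{t:\gamma(t)\notin Z\}$ and has $E(\gamma):=\int_OF(\gamma)|\gamma'|<\infty$. Its \emph{arcs} are its restrictions to the components of $O$. By uniform continuity, all but finitely many arcs are loops based at a well. A path from $\pmi$ to $\ppl$ has an arc that runs from $\pmi$ to $\ppl$. A non-constant path can be given \emph{constant speed}, meaning that $O$ has full measure and $F(\gamma)|\gamma'|$ is constant almost everywhere.

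If a smooth field $X$ vanishes on $Z$, then $|X|\leq CF$ on bounded sets, so $\int_\gamma X:=\int_OX(\gamma)\cdot\gamma'$ converges absolutely. If in addition $X=\nabla h$, summing over the arcs shows that $\int_\gamma X$ is the increment $[h]_\gamma$ of $h$ between the endpoints. We may therefore define
\[
\mA(\gamma):=\int_\gamma\big((0,p_1)-\nabla h\big)+[h]_\gamma,
\]
using any smooth $h$ for which the field in the integral vanishes on $Z$. For Lipschitz curves this is $\int_\gamma p_1\,dp_2$. Whenever $X$ vanishes on $Z$ and has constant curl $c$,
\begin{equation}\label{gauge}
\int_\gamma X-c\,\mA(\gamma)\quad\text{depends only on the endpoints of }\gamma .
\end{equation}
The infimum in \eqref{mp} is taken over paths.

Our first lemma corresponds to the upper bound in \cite[Lemma 5.1]{DS}.

\begin{lemma}\label{loops}
For every well $\bp$, every $v\in\R$ and every $\e>0$, there is a Lipschitz loop based at $\bp$ with area $v$ and $E\leq\Lambda(\bp)|v|+\e$. Consequently $m$ is Lipschitz with constant $\Lambda$.
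\end{lemma}

\begin{proof}
Take the level curve of $q$ that encloses area $|v|/n$. Go out to it along a segment, traverse it $n$ times in the appropriate direction, and return along the segment. By \eqref{X0} and Stokes' theorem, the integral of $\sqrt{W_2}\,|dp|$ over the $n$ turns is $\Lambda(\bp)|v|$. As $n\to\infty$, the ratio $F/\sqrt{W_2}$ tends to $1$ on the ellipse and the cost of the segment tends to $0$. The last assertion follows by attaching such loops at a cheap well.
\end{proof}

The value $m(A)$ is unchanged if only Lipschitz curves compete. To see this, discard all but finitely many loops from a path, replace short end pieces of the remaining arcs by segments, and correct the small error in area by Lemma \ref{loops}. Thus our non-existence results also apply to the Lipschitz class.

By Lemma \ref{loops}, every path from $\pmi$ to $\ppl$ satisfies
\begin{equation}\label{relax}
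m(A)\leq E(\gamma)+\Lambda|A-\mA(\gamma)| .
\end{equation}
If equality holds, we call $\gamma$ a \emph{relaxed minimizer for $A$}, with \emph{defect} $A-\mA(\gamma)$. The defect corresponds to the vertical segments of the three-dimensional geodesics in \cite{DS}. Minimizers are the relaxed minimizers of defect zero. Since $m$ is $\Lambda$-Lipschitz, a relaxed minimizer is always a minimizer for its own area.

\begin{prop}\label{compact}
Let $\gamma_j:[0,1]\to\R^2$ be constant speed paths from $\pmi$ to $\ppl$ with $\mA(\gamma_j)\to A$ and $E(\gamma_j)\to m(A)$. Then a subsequence converges uniformly to a relaxed minimizer $\gamma$ for $A$. Its defect is zero if $T_\bp:=\{t:\gamma(t)=\bp\}$ has measure zero for each cheap well $\bp$.
\end{prop}

\begin{proof}
Since $F\geq c\min\{1,\operatorname{dist}(\cdot,Z)\}$, a path whose endpoints are a Euclidean distance $d$ apart has
\begin{equation}\label{coercive}
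E\geq c\min\{d,d^2\}.
\end{equation}
Hence the $\gamma_j$ are bounded and equicontinuous, and a subsequence converges uniformly to some $\gamma$. On compact subsets of $O=\{\gamma\notin Z\}$, the derivatives are eventually bounded and converge weakly. So $\gamma$ is a path, and $E(\gamma)\leq m(A)|O|$.

Choose $Y$ with $\curl Y=1$ and $Y=X_0/\Lambda(\bp)$ near each well $\bp$. The functions $f_j=Y(\gamma_j)\cdot\gamma_j'$ are uniformly bounded, so $\int_Of_j\to\int_\gamma Y$. By \eqref{X0}, $|f_j|\leq m(A)/\Lambda(\bp)+o(1)$ uniformly on $T_\bp$. Now \eqref{gauge} gives
\begin{equation}\label{defect}
|A-\mA(\gamma)|\leq m(A)\sum_{\bp}\frac{|T_\bp|}{\Lambda(\bp)},
\end{equation}
and therefore
\[
E(\gamma)+\Lambda|A-\mA(\gamma)|\leq m(A)\Big(|O|+\sum_\bp\frac{\Lambda}{\Lambda(\bp)}|T_\bp|\Big)\leq m(A).
\]
By \eqref{relax}, equality holds throughout. Thus $\gamma$ is a relaxed minimizer, and $|T_\bp|=0$ if $\bp$ is not cheap. The last claim follows from \eqref{defect}.
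\end{proof}

In particular, relaxed minimizers exist for every $A$. Parts (a) and (c) of the next proposition are essentially in \cite{DS}.

\begin{prop}\label{EL}
Let $\gamma$ be a relaxed minimizer for $A$ with defect $v$. There is a number $\mu$, the \emph{multiplier} of $\gamma$, with the following properties.
\begin{itemize}
\item[(a)] Each arc has a smooth parametrization $u:\R\to\R^2\setminus Z$ with
\begin{equation}\label{ode}
\ddot u=\tfrac12\nabla W(u)+\mu\,\dot u^\perp,\qquad|\dot u|=F(u).
\end{equation}
The value of $E$ on this arc is $\int_\R W(u)\,dt$.
\item[(b)] $m(A+s)\leq m(A)+\mu s+O(s^2)$ as $s\to0$, and $|\mu|\leq\Lambda$.
\item[(c)] If $v\neq0$, then $\mu=\Lambda\sgn v$.
\item[(d)] If $|\mu|<\Lambda$, then $\gamma$ solves \eqref{mp}, has finitely many arcs, and has finite Euclidean length.
\end{itemize}
\end{prop}

\begin{proof}
Parametrize so that $F(\gamma)|\gamma'(\ell)|=1$. Under smooth variations $\phi$ with compact support in $O$, both $E$ and $\mA$ vary smoothly, and $\delta\mA(\phi)=-\int(\gamma')^\perp\cdot\phi$ is not identically zero. Since $\gamma$ minimizes for its own area, $\delta E=\mu\,\delta\mA$ for a single constant $\mu$. This means that
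\[
(F^2(\gamma)\gamma')'=\nabla F(\gamma)/F(\gamma)+\mu(\gamma')^\perp
\]
weakly on $O$, so $\gamma$ is smooth there. The substitution $dt=d\ell/W(\gamma)$ gives \eqref{ode}. The variable $t$ ranges over all of $\R$ because $F\leq C\operatorname{dist}(\cdot,Z)$ near $Z$. This proves (a).

A variation with $\delta\mA(\phi)\ne0$ produces paths $\gamma_s$ with $\mA(\gamma_s)=\mA(\gamma)+s$ and $E(\gamma_s)=E(\gamma)+\mu s+O(s^2)$. Applying \eqref{relax} to $\gamma_s$ and $A+s$ gives the first part of (b). The Lipschitz bound on $m$ then gives $|\mu|\leq\Lambda$. If $v\neq0$, applying \eqref{relax} to $\gamma_s$ and $A$ gives $0\leq(\mu-\Lambda\sgn v)s+O(s^2)$ for both signs of $s$. This proves (c).

Suppose $|\mu|<\Lambda$. Then $v=0$. At a well $\bp$, the characteristic polynomial of the linearized equation, evaluated at $ik$ with $k$ real, equals
\[
(k^2+\lm_1^2)(k^2+\lm_2^2)-\mu^2k^2=(k^2-\lm_1\lm_2)^2+\big(\Lambda(\bp)^2-\mu^2\big)k^2>0 .
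\]
Both equilibria are therefore hyperbolic, and each arc approaches its endpoints exponentially fast. Moreover, no non-constant orbit stays near a hyperbolic equilibrium for all $t\in\R$. So $E$ has a positive lower bound on arcs, and there are finitely many of them.
\end{proof}

\section{Approximate calibrations and the number $b$}

In \cite[Section 2.3]{ABCDS}, calibrations near a well are sought as formal power series for fields $X$ with constant curl and $|X|^2=W$. There is no formal obstruction when the curl is smaller than $\Lambda(\bp)$ in absolute value. We carry out the same procedure when the curl equals $\Lambda(\bp)$, and an obstruction appears at order four.

Let $\mathcal D=X_0\cdot\nabla$ and $\kappa=\sqrt{\lm_1\lm_2}$. In the coordinate $z=\sqrt{\lm_1}\,p_1+i\sqrt{\lm_2}\,p_2$ we have $q=|z|^2$ and $\mathcal D(z^j\bar z^k)=i\kappa(j-k)z^j\bar z^k$. Hence $\mathcal D$ is invertible on homogeneous polynomials of any odd degree. On quartics, its range is the kernel of the average
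\[
\langle P\rangle:=\frac1{2\pi}\int_0^{2\pi}P\Big(\frac{\cos t}{\sqrt{\lm_1}},\frac{\sin t}{\sqrt{\lm_2}}\Big)\,dt .
\]

\begin{defn}
Let $g_3$ be the homogeneous cubic with $2\mathcal Dg_3=W_3$. We set
\[
b(\bp):=\big\langle W_4-|\nabla g_3|^2\big\rangle .
\]
\end{defn}

\begin{lemma}\label{nf}
There is a polynomial field $X=X_0+O(|p|^2)$ with $\curl X=\Lambda(\bp)$ such that
\[
W-|X|^2=b(\bp)\,q^2+\mathcal R,\qquad\mathcal R=O(|p|^6),\qquad\nabla\mathcal R=O(|p|^5).
\]
\end{lemma}

\begin{proof}
Choose homogeneous polynomials $g_4$ and $g_5$ with
\[
2\mathcal Dg_4=W_4-|\nabla g_3|^2-b(\bp)q^2,\qquad2\mathcal Dg_5=W_5-2\nabla g_3\cdot\nabla g_4 .
\]
The first equation is solvable because its right side has average zero. Set $g=g_3+g_4+g_5$ and $X=X_0+\nabla g$, and expand $|X|^2=W_2+2\mathcal Dg+|\nabla g|^2$.
\end{proof}

To make $b$ explicit, let $a_{jk}$ be the Taylor coefficient of $p_1^jp_2^k$ in $W$. The part of $g_3$ that is odd in $p_2$ is
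\[
\frac{a_{30}}{2\lm_1}\,p_1^2p_2+\Big(\frac{a_{12}}{2\lm_1}+\frac{\lm_2a_{30}}{\lm_1^2}\Big)\frac{p_2^3}{3}.
\]
The remaining part is obtained by exchanging the two coordinates and changing the sign. The cross terms in $|\nabla g_3|^2$ have average zero. Using $\langle p_j^4\rangle=3/(8\lm_j^2)$ and $\langle p_1^2p_2^2\rangle=1/(8\lm_1\lm_2)$, we find
\begin{equation}\label{bformula}
8b=\frac{3a_{40}}{\lm_1^2}+\frac{a_{22}}{\lm_1\lm_2}+\frac{3a_{04}}{\lm_2^2}-G(\lm_1,\lm_2;a_{30},a_{12})-G(\lm_2,\lm_1;a_{03},a_{21}),
\end{equation}
where
\[
G(\lm_1,\lm_2;x,y)=\frac{(19\lm_2^2+4\lm_1\lm_2)x^2+14\lm_1\lm_2\,xy+3\lm_1^2y^2}{4\lm_1^4\lm_2^2}.
\]

\begin{ex}\label{standard}
For the radial well $r^2+br^4$ of \cite{DS}, our number is the coefficient $b$. For three standard potentials with wells $(\pm1,0)$, and any $k>0$, formula \eqref{bformula} gives
\begin{align*}
W&=\tfrac14(1-p_1^2)^2+k^2p_2^2: & b&=-\tfrac12-\tfrac1{8k},\\
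W&=\tfrac14(1-|p|^2)^2+k^2p_2^2: & b&=-\tfrac12-\tfrac1{2k},\\
W&=|(p_1+ip_2)^2-1|^2: & b&=-1.
\end{align*}
\end{ex}

Finally, we record how such fields enter the Euler--Lagrange system. If $\curl X=\mu$, then $(DX-DX^T)y=\mu y^\perp$ for all $y\in\R^2$. With $\xi=\dot u-X(u)$, the second order equation in \eqref{ode} therefore becomes
\begin{equation}\label{first}
\dot u=X(u)+\xi,\qquad\dot\xi=\tfrac12\nabla\big(W-|X|^2\big)(u)-DX(u)^T\xi .
\end{equation}

\section{Non-existence when $b$ is positive}

In this section we assume that $b>0$ at every cheap well. By Lemma \ref{nf}, near each cheap well $\bp$ there is a smooth field $X_\bp$ with
\begin{equation}\label{strict}
X_\bp=X_0+O(|p|^2),\qquad\curl X_\bp=\Lambda,\qquad c|p|^4\leq W-|X_\bp|^2\leq C|p|^4 .
\end{equation}
No other property of $X_\bp$ will be used. At a well that is not cheap we put $X_\bp=(\Lambda/\Lambda(\bp))X_0$. We fix a smooth field $Y$ on $\R^2$ with curl $\Lambda$ that equals $X_\bp$ near each well.

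At a cheap well, the invertibility of $\mathcal D$ on cubics provides a cubic $q_3$ with $X_\bp\cdot\nabla(q+q_3)=O(|p|^4)$. Near the well, $\rho:=\sqrt{q+q_3}$ is comparable to $|p|$, and
\begin{equation}\label{rho}
c\leq|\nabla\rho|\leq C,\qquad X_\bp\cdot\nabla\rho=O(\rho^3).
\end{equation}
Let $N_\delta(\bp)$ be the small neighborhood $\{\rho\leq\delta\}$ of $\bp$. We fix small constants $\theta,\delta_0\in(0,\frac12)$ such that, at each cheap well,
\begin{equation}\label{theta}
Y=X_\bp\quad\text{and}\quad|Y|\leq(1-\theta\rho^2)F\qquad\text{on }N_{\delta_0}(\bp).
\end{equation}
We may also assume that $|Y|\leq(1-\theta)F$ near a well that is not cheap.

Given a smooth field $X$ with curl $\Lambda$ that vanishes on $Z$, we define the \emph{excess} of a path by
\[
\sigma(\gamma):=E(\gamma)-\int_\gamma X .
\]
We call a path \emph{minimizing} if it minimizes $E$ among paths with the same endpoints and area. Subpaths and reversals of minimizing paths are minimizing.

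Suppose that $\gamma$ is minimizing and $\int_\gamma X\geq0$. Let $\beta$ be a path with the same endpoints that passes through a cheap well, and along which $|X|\leq F$. Lemma \ref{loops} and \eqref{gauge} give $E(\gamma)\leq E(\beta)+|\int_\gamma X-\int_\beta X|$. According to the sign of the difference, we conclude that
\begin{equation}\label{either}
\sigma(\gamma)\leq\sigma(\beta)\qquad\text{or}\qquad E(\gamma)\leq2E(\beta).
\end{equation}
The plan is to bound the excess of a minimizer by \eqref{either}, and then to bound its length in terms of its excess. We begin with the comparison paths.

\begin{lemma}\label{spiral}
Let $\bp$ be cheap. If $\delta_0$ is small enough, there is a constant $C_1$ with the following property. For $\delta\leq\delta_0$, any two points of $N_\delta(\bp)$ are joined by a path $\beta$ in $N_\delta(\bp)$ that passes through $\bp$ and satisfies
\[
E(\beta)\leq C_1\delta,\qquad E(\beta)-\int_\beta X_\bp\leq C_1\delta^3 .
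\]
\end{lemma}

\begin{proof}
From the first point follow the flow $\dot u=X_\bp-\rho^2\nabla\rho$. By \eqref{rho}, $\dot\rho\leq-c\rho^2$. So $u$ tends to $\bp$ within $N_\delta(\bp)$, with $\int\rho^2dt\leq C\delta$ and $\int\rho^4dt\leq C\delta^3$. Now $F|\dot u|\leq C\rho^2$, and
\[
F|\dot u|-X_\bp\cdot\dot u\leq\tfrac12\big(W-|X_\bp|^2\big)+\tfrac12|\dot u-X_\bp|^2\leq C\rho^4 .
\]
This gives both bounds for the first half of $\beta$. For the second half, use the backward orbit of the second point under $\dot u=X_\bp+\rho^2\nabla\rho$.
\end{proof}

The next lemma allows the potential to be modified outside $N_\delta(\bp)$.

\begin{lemma}\label{length}
Let $\bp$ be cheap and $0<\delta\leq\delta_0$. Let $\tilde W=\tilde F^2$ be a potential that equals $W$ on $N_\delta(\bp)$ and near the other well. Let $X$ be a smooth field with curl $\Lambda$ that vanishes on $Z$ and equals $X_\bp$ on $N_\delta(\bp)$. Compute $E$ and $\sigma$ with $\tilde F$ and $X$. Suppose that $\gamma$ is minimizing, and that $|X|\leq(1-\theta\delta^2)\tilde F$ at all points of $\gamma$ outside $N_\delta(\bp)$. Then
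\[
E(\gamma)\leq C\big(\delta+\delta^{-2}\sigma(\gamma)\big),
\]
where $C$ depends only on $\theta$ and $C_1$.
\end{lemma}

\begin{proof}
Give $\gamma$ unit speed on $[0,L]$, where $L=E(\gamma)$. Let $\hat\rho$ equal $\rho$ on $N_\delta(\bp)$ and $\delta$ elsewhere. For $0\leq\tau<L/2$ set
\[
\gamma^\tau=\gamma|_{[\tau,L-\tau]},\qquad s(\tau)=\sigma(\gamma^\tau),\qquad R(\tau)=\max\{\hat\rho(\gamma(\tau)),\hat\rho(\gamma(L-\tau))\}.
\]
By \eqref{theta} and the hypothesis, $s$ is positive and Lipschitz, and $-s'\geq\theta R^2$ almost everywhere.

Define $T$ by $L=2T+s(0)+3C_1\delta$. If $T\leq0$ we are done. Otherwise, for $0\le\tau\leq T$,
\[
E(\gamma^\tau)\geq\int_{\gamma^\tau}X=L-2\tau-s(\tau)\geq3C_1\delta .
\]
If $R(\tau)<\delta$, join the endpoints of $\gamma^\tau$ by the path $\beta$ of Lemma \ref{spiral} in $N_{R(\tau)}(\bp)$. The second alternative in \eqref{either} is impossible, so $s(\tau)\leq C_1R(\tau)^3$. In all cases, then,
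\[
-s'\geq\theta\min\big\{\delta^2,(s/C_1)^{2/3}\big\}\qquad\text{a.e. on }[0,T].
\]
Integration gives $T\leq C(\delta^{-2}s(0)+s(0)^{1/3})$. Since $s(0)^{1/3}\leq\delta+\delta^{-2}s(0)$, the lemma follows.
\end{proof}

The idea of joining the wells by a trench to exclude large areas was proposed at the end of \cite[Section 4]{DS}. In our version the trench is built from a field of curl $\Lambda$.

\begin{thm}\label{nonexist}
Suppose that $b>0$ at every cheap well of $W$. For every $\e>0$ there is a potential $\tilde W$, equal to $W$ near both wells, such that $S(\tilde W)$ has diameter less than $\e$.
\end{thm}

\begin{proof}
A translation and rotation only shift the constraint value by a constant, so we take $\bp_\pm=(\pm d,0)$. Let $\delta<\delta_0$ be small. All constants below are independent of $\delta$.

\emph{Step 1: the field.} Let $N_\pm=N_\delta(\bp_\pm)$ if $\bp_\pm$ is cheap. Otherwise let $N_\pm$ be the closed disc of radius $\delta^2$ about $\bp_\pm$. Let $I=[x_-,x_+]\times\{0\}$ be the segment of the $p_1$-axis that runs from its last point in $N_-$ to its first point in $N_+$. Let $I'$ be $I$ with a piece of length $\delta^3$ removed at each end. Choose $\psi\in C_c^\infty((x_-,x_+))$ with $0\leq\psi\leq1$ and $\psi=1$ on $I'$. Near $I$ define
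\[
h(p)=\int_{x_-}^{p_1}\psi(x)Y^{(1)}(x,0)\,dx+p_2\,\psi(p_1)Y^{(2)}(p_1,0).
\]
This function is constant near each endpoint of $I$. Its restriction to a thin neighborhood of $I$ therefore extends smoothly to $\R^2$ so as to be constant near each of $N_\pm$. Put $X=Y-\nabla h$. Then $\curl X=\Lambda$, $X=Y$ near $N_-\cup N_+$, and $X=(1-\psi)Y$ on $I$.

\emph{Step 2: the potential.} Let $\Sigma=\{|p_1|\leq d/2\}$. Take a smooth cutoff $0\leq\chi\leq1$ that equals $1$ near $N_-\cup N_+$. We choose its support so close to $N_-\cup N_+$ that it misses $I'\cup\Sigma$, and lies where $X=Y$ and the above bounds on $|Y|/F$ hold. Define
\[
\tilde W=\chi W+(1-\chi)\big(4|X|^2+\delta^6\big).
\]
This is a potential, and from now on $E$ and $\sigma$ refer to $\tilde W$ and $X$. By construction:
\begin{itemize}
\item[(i)] $|X|\leq\tilde F$ everywhere, and $|X|\leq(1-\theta\delta^2)\tilde F$ outside the sets $N_\delta(\bp)$ with $\bp$ cheap;
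\item[(ii)] $\tilde F-|X|\geq\delta^3/2$ on $\Sigma$;
\item[(iii)] $\tilde F=\delta^3$ on $I'$ and $\tilde F\leq C$ on $I$, so that $E(I)\leq C\delta^3$.
\end{itemize}
Connect the ends of $I$ to the wells, using Lemma \ref{spiral} at a cheap well and a radius of $N_\pm$ otherwise. In each of the two directions this gives a path $\beta$ between the wells with $E(\beta)\leq C\delta$ and $\sigma(\beta)\leq C\delta^3$.

\emph{Step 3: every minimizer is short.} Let $\gamma$ solve \eqref{mp} for $\tilde W$ and some $A$. We claim that $E(\gamma)\leq C\delta$. For this purpose we may reverse $\gamma$, so assume $\int_\gamma X\geq0$. By \eqref{either}, either the claim holds or $\sigma(\gamma)\leq C\delta^3$.

Consider the second case. The integrand of $\sigma$ is non-negative by (i), and each crossing of $\Sigma$ contributes at least $d\delta^3/2$ by (ii). So there are at most $C$ crossings. Cut $\gamma$ once inside each crossing. Every resulting piece misses $N_-$ or $N_+$, and has excess at most $C\delta^3$. By (i), Lemma \ref{length} applies to each piece for a suitable cheap well, and bounds its length by $C\delta$. This proves the claim.

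It follows that $|\int_\gamma X|\leq C\delta$. By \eqref{gauge}, $\int_\gamma X-\Lambda A$ is the same number for all minimizers. Hence $S(\tilde W)$ has diameter at most $C\delta$.
\end{proof}

\begin{ex}\label{poly}
Non-existence for all large areas occurs even for a polynomial. Let
\[
X=\tfrac12\big((3p_1^2-5)p_2,\ p_1^3-p_1\big),\qquad W=|X|^2+\big((p_1^2-1)^2+p_2^2\big)^2 .
\]
The wells are $(\pm1,0)$, with $\lm_1=\lm_2=1$. We have $\curl X=2=\Lambda$, and $X$ satisfies \eqref{strict} at both wells. Outside any neighborhood of the wells, $|X|^2$ is bounded by a multiple of the second term of $W$, so $\sup|X|/F<1$ there. Thus (i) holds for some fixed small $\delta$, and $F-|X|$ has a positive lower bound on $\Sigma$. The argument of Step 3, with $\beta$ the segment between the wells, bounds $E$ uniformly over all minimizers. Hence $S(W)$ is bounded.
\end{ex}

\section{Existence for all constraint values}

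By Proposition \ref{EL}, area can be lost only if \eqref{ode} with $|\mu|=\Lambda$ has a solution that reaches a cheap well with finite length. A radial model shows what to expect. For $W=r^2+r^{2+s}$, the field $p^\perp-r^{s/2}p$ has curl $2$ and norm $F$. By \eqref{first}, its orbits solve \eqref{ode} with $\mu=2$. Along them $\dot r=-r^{1+s/2}$, so their length is comparable to $\int_0^1r^{1-s/2}dr$. This is finite exactly when $s<4$. When $b=0$, the remainder in Lemma \ref{nf} has order six. That corresponds to $s=4$, where the length diverges logarithmically. The key lemma establishes divergence without any symmetry.

\begin{lemma}\label{key}
Let $\bp$ be a well with $b(\bp)\leq0$, and let $|\mu|=\Lambda(\bp)$. If a non-constant solution $u$ of \eqref{ode} tends to $\bp$ as $t\to\infty$ or as $t\to-\infty$, then $\int_\R W(u)\,dt=\infty$.
\end{lemma}

\begin{proof}
In this proof we write $b$ and $\Lambda$ for $b(\bp)$ and $\Lambda(\bp)$. Reversing time changes the sign of $\mu$, so we assume $\mu=\Lambda$. We treat convergence as $t\to\infty$. The final step uses only bounds on absolute values of derivatives, and so applies equally as $t\to-\infty$.

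\emph{Step 1: linear changes of variable.} Use \eqref{first} with the field of Lemma \ref{nf}. Since $|\dot u|=F(u)$, we have $|\xi|\leq C|u|$. Set
\[
z=\sqrt{\lm_1}\,u_1+i\sqrt{\lm_2}\,u_2,\qquad\zeta=\frac{\xi_1}{\sqrt{\lm_1}}+i\frac{\xi_2}{\sqrt{\lm_2}} .
\]
The linear part of \eqref{first} becomes
\[
\dot z=i\kappa z+\tfrac\Lambda2\zeta+\tfrac{\lm_1-\lm_2}2\bar\zeta,\qquad\dot\zeta=i\kappa\zeta .
\]
The term $\frac12\nabla(bq^2)$ contributes $2b|z|^2z$ to $\dot\zeta$. The substitution $z_1=z+\frac{\lm_1-\lm_2}{4i\kappa}\bar\zeta$ removes the term in $\bar\zeta$, and the full system reads
\begin{align*}
\dot z_1&=i\kappa z_1+\tfrac\Lambda2\zeta+Q_1+O(|u|^3),\\
\dot\zeta&=i\kappa\zeta+Q_2+2b|z_1|^2z_1+O\big(|u|^2|\zeta|+|u|^5\big).
\end{align*}
Here $Q_1$ and $Q_2$ are homogeneous quadratics in $z_1,\bar z_1,\zeta,\bar\zeta$. The polynomial $Q_2$ comes from $DX^T\xi$, so it vanishes when $\zeta=0$.

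\emph{Step 2: removal of the quadratic terms.} Let $\mathcal L$ denote differentiation along the linear part of the last system. On homogeneous quadratics its eigenvalues are $0$ and $\pm2i\kappa$, so $\mathcal L-i\kappa$ is invertible. The plane $\{\zeta=0\}$ is invariant under the linear flow, so $\mathcal L$ preserves the space of quadratics that vanish on it. Hence there are quadratics $P_1,P_2$, with $P_2=0$ on $\{\zeta=0\}$, such that
\[
(\mathcal L-i\kappa)P_2=-Q_2,\qquad(\mathcal L-i\kappa)P_1=\tfrac\Lambda2P_2-Q_1 .
\]
Put $w=z_1+P_1$, $\eta=\zeta+P_2$ and $r=|w|+|\eta|$. For large $t$, $r$ is comparable to $|u|$, hence positive, and $|\eta|$ is comparable to $|\zeta|$. The derivatives of $P_2$ in $z_1,\bar z_1$ are $O(|\zeta|)$, and those in $\zeta,\bar\zeta$ are $O(r)$. Therefore
\begin{equation}\label{normal}
\begin{aligned}
\dot w&=i\kappa w+\tfrac\Lambda2\eta+O(r^3),\\
\dot\eta&=i\kappa\eta+2b|w|^2w+O\big(r^2|\eta|+|b|r^4+r^5\big).
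\end{aligned}
\end{equation}

\emph{Step 3: conclusion.} Suppose, for a contradiction, that $\int^\infty r^2dt<\infty$.

If $b<0$, let $K=\frac\Lambda2|\eta|^2-b|w|^4$. Then $K\geq c(|\eta|^2+r^4)>0$. The explicit terms of \eqref{normal} cancel in $\dot K$, leaving
\[
|\dot K|\leq C\big(r^2|\eta|^2+r^4|\eta|+r^6\big)\leq Cr^2K .
\]
Thus $\log K$ stays bounded as $t\to\infty$. This is impossible, since $K\to0$.

If $b=0$, then \eqref{normal} gives, almost everywhere,
\begin{equation}\label{bzero}
\Big|\frac d{dt}|w|\Big|\leq C\big(|\eta|+r^3\big),\qquad\Big|\frac d{dt}|\eta|\Big|\leq Cr^2\big(|\eta|+r^3\big).
\end{equation}
Since $r>0$ and $r\to0$, there are arbitrarily large times $t_0$ at which $M:=r(t_0)$ equals $\max_{t\geq t_0}r(t)$. Let $\mathcal I=\int_{t_0}^\infty r^2dt$. Integrating the second inequality from infinity gives
\[
\sup_{t\geq t_0}|\eta|\leq C\,\mathcal I\Big(\sup_{t\geq t_0}|\eta|+M^3\Big).
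\]
For large $t_0$ we have $C\mathcal I\leq\frac12$, and so $|\eta|\leq M^3$ on $[t_0,\infty)$. Now \eqref{bzero} yields $|\dot r|\leq C'M^3$ there, with $C'$ independent of $t_0$. Hence $r\geq M/2$ for a time $1/(2C'M^2)$, and $\mathcal I\geq1/(8C')$. This contradicts the fact that $\mathcal I\to0$ as $t_0\to\infty$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
For a potential $W$, the following are equivalent.
\begin{itemize}
\item[(i)] $b(\bp)\leq0$ at some cheap well $\bp$.
\item[(ii)] $S(\tilde W)=\R$ for every potential $\tilde W$ that equals $W$ near the wells.
\end{itemize}
In particular, if (i) holds, then \eqref{mp} has a solution for every $A\in\R$. Every solution then has multiplier $|\mu|<\Lambda$, consists of finitely many smooth arcs, and admits a Lipschitz parametrization. If (i) fails, the diameter of $S(\tilde W)$ can be made arbitrarily small.
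\end{thm}

\begin{proof}
Assume (i) and fix $A$. By Proposition \ref{compact} there is a relaxed minimizer for $A$. Let $\gamma$ be any one, with multiplier $\mu$. Its arc from $\pmi$ to $\ppl$ solves \eqref{ode}, tends to $\bp$ at one end, and has $\int W(u)\,dt\leq E(\gamma)<\infty$. Lemma \ref{key} excludes $|\mu|=\Lambda(\bp)=\Lambda$. Hence $|\mu|<\Lambda$, and Proposition \ref{EL}(d) shows that $\gamma$ solves \eqref{mp} and has the stated properties. Since (i) depends only on $W$ near the wells, (ii) follows. If (i) fails, Theorem \ref{nonexist} applies.
\end{proof}

\begin{rmrk}
The proof of Lemma \ref{key} uses six derivatives of $W$. The radial model with $3<s<4$ shows that the lemma is false for wells of class $C^5$.
\end{rmrk}

\begin{rmrk}
When (i) fails, the behavior of $W$ near the wells cannot decide whether $S(W)=\R$. Take $\bp_\pm=(\pm d,0)$, and modify $W$ away from the wells so that it equals a constant $k^2$ on $\{|p_1|\leq d/2\}$, where $0<k<\Lambda d/4$. A solution of \eqref{ode} with $|\mu|=\Lambda$ that meets $\{p_1=0\}$ is then a circle of radius $k/\Lambda$ inside this strip. No such solution joins the wells, so the modified problem is solvable for every $A$.
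\end{rmrk}

We do not determine $S(W)$ for an individual potential that violates (i), but the following holds whatever the sign of $b$.

\begin{thm}\label{general}
Let $W$ be any potential.
\begin{itemize}
\item[(a)] The set $S(W)$ is closed. On each component $(A_1,A_2)$ of its complement,
\[
m(A)=\min\big\{m(A_1)+\Lambda(A-A_1),\ m(A_2)+\Lambda(A_2-A)\big\},
\]
where a term with an infinite endpoint is omitted.
\item[(b)] If $W(p)=o(|p|^2)$ and $p\cdot\nabla W(p)=O(W(p))$ as $|p|\to\infty$, then $S(W)$ contains every $A$ with $|A|$ sufficiently large.
\end{itemize}
\end{thm}

\begin{proof}
(a) By Theorem \ref{main}, we may assume that $b>0$ at every cheap well. We use the notation of Section 4, with $X=Y$. Let $\gamma_j:[0,1]\to\R^2$ be constant speed minimizers for areas $A_j\to A$, converging as in Proposition \ref{compact}. Fix a cheap well $\bp$ and $\delta<\delta_0/2$.

Consider the components of $\{t:\gamma_j(t)\in N_{\delta_0}(\bp)\}$ on which $\gamma_j$ meets $N_\delta(\bp)$. Each contains a crossing of $N_{\delta_0}(\bp)\setminus N_{\delta_0/2}(\bp)$, so their number is bounded independently of $j$ and $\delta$. In each component take the subpath between the first and last visits to $N_\delta(\bp)$, oriented so that the integral of $Y$ is non-negative. By \eqref{either} and Lemma \ref{spiral}, it has $E\leq2C_1\delta$ or $\sigma\leq C_1\delta^3$. In the second case Lemma \ref{length} also gives $E\leq C\delta$. Thus the set $\{t:\gamma_j(t)\in N_\delta(\bp)\}$ has measure at most $C\delta$. It contains $T_\bp$ for large $j$, so $|T_\bp|=0$. By Proposition \ref{compact}, $A\in S(W)$.

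Now let $A\in(A_1,A_2)$. The area $B$ of a relaxed minimizer for $A$ lies in $S(W)$ and satisfies $m(A)=m(B)+\Lambda|A-B|$. Being $\Lambda$-Lipschitz, $m$ is affine between $B$ and $A$. That interval contains $A_1$ or $A_2$, so $m(A)$ equals one of the two terms in the formula. It is at most the other by the Lipschitz bound.

(b) Attaching a large circle to a fixed path shows that $m(A)=o(|A|)$. So a relaxed minimizer $\gamma$ for $A$ has $E(\gamma)=o(|A|)$ and $\mA(\gamma)=A+o(|A|)$. Use the variation $\phi(\gamma)$, where $\phi$ is a smooth field that vanishes near $Z$ and equals $p$ for large $|p|$. Since $|\phi\cdot\nabla F|\leq CF$ and $D\phi$ is bounded, $|\delta E|\leq CE(\gamma)$. Next, $\phi^\perp$ agrees outside a compact set with a field of curl $2$ that vanishes on $Z$, and the difference of the two is bounded by $CF$. Hence
\[
\delta\mA=\int_\gamma\phi^\perp=2\mA(\gamma)+O(1+E(\gamma)).
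\]
Thus $\mu=\delta E/\delta\mA\to0$ as $|A|\to\infty$, and Proposition \ref{EL}(d) applies.
\end{proof}

\section{Traveling waves with prescribed speed}

We now turn to the Hamiltonian system
\[
\J u_t=\Delta u-\nabla W(u),\qquad\J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
A wave $U(x_1-\nu t)$ that joins the wells is a solution of
\begin{equation}\label{tw}
-\nu\J U'=U''-\nabla W(U),\qquad U(\pm\infty)=\bp_\pm .
\end{equation}
If $u$ solves \eqref{ode} and runs from $\pmi$ to $\ppl$, then $U(y)=u(\sqrt2\,y)$ solves \eqref{tw} with $\nu=\sqrt2\,\mu$.

The waves in \cite{ABCDS,DS} are shown to have non-zero speed under two further assumptions: a growth condition on $W$, and that zero is an isolated simple eigenvalue of the second variation at every minimizing heteroclinic. See \cite[Proposition 6.2]{DS}. The question of which speeds occur is raised in \cite{ABCDS}. The next theorem needs neither assumption, and it identifies the speeds that come from minimizers up to two endpoints. Let $\mu_-$ and $\mu_+$ be the infimum and the supremum of the difference quotients of $m$.

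\begin{thm}\label{speeds}
For every potential, $-\Lambda\leq\mu_-<0<\mu_+\leq\Lambda$. Every $\mu\in(\mu_-,\mu_+)$ is the multiplier of a solution of \eqref{mp}, and no $\mu\notin[\mu_-,\mu_+]$ is. In particular, \eqref{tw} has a solution, converging exponentially to the wells, for every $\nu\in(\sqrt2\mu_-,\sqrt2\mu_+)$.
\end{thm}

\begin{proof}
By \eqref{coercive}, competitors with $E\leq L$ stay in a bounded set. By \eqref{gauge}, their areas are then bounded. So $m(A)\to\infty$ as $|A|\to\infty$, which together with Lemma \ref{loops} gives the first claim. By Proposition \ref{EL}(b), all multipliers lie in $[\mu_-,\mu_+]$.

Let $0\leq\mu<\mu_+$, the case $\mu_-<\mu\leq0$ being symmetric. The function $f(A)=m(A)-\mu A$ tends to $\infty$ as $A\to-\infty$, and $f(B')<f(B)$ for some $B'<B$. So $f$ has a local minimum at some $A<B$. Let $\mu'$ be the multiplier of a relaxed minimizer for $A$. For small $s$ of either sign,
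\[
\mu s\leq m(A+s)-m(A)\leq\mu's+O(s^2).
\]
Hence $\mu'=\mu$. Since $|\mu|<\Lambda$, Proposition \ref{EL}(d) shows that this path solves \eqref{mp}. Its arc from $\pmi$ to $\ppl$ gives the wave.
\end{proof}

If $S(W)$ is bounded, as in Example \ref{poly}, then Theorem \ref{general}(a) gives $\mu_\pm=\pm\Lambda$. In that case every speed with $|\nu|<\sqrt2\Lambda$ occurs.

Let $H(U)=\int_\R\frac12|U'|^2+W(U)$. We have $H\geq\sqrt2E$, with equality for the parametrization above. So, as in \cite{ABCDS}, a solution of \eqref{mp} that consists of a single arc gives a wave minimizing $H$ under the constraint $\mA=A$. Extra arcs are excluded in \cite[Theorem 5.4]{DS} for areas near that of a geodesic. The following criterion applies to any area.

\begin{prop}\label{nobubble}
Let $\gamma$ solve \eqref{mp} with multiplier $\mu$, and let $\bp$ be a well at which $|\lm_1-\lm_2|<|\mu|<\Lambda$. Then $\gamma$, taken with constant speed, meets $\bp$ only at an endpoint.
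\end{prop}

\begin{proof}
Otherwise one arc ends at $\bp$ and the next starts there. Write $\mu=\Lambda(\bp)\cos\alpha$ with $0<\alpha<\pi$, and consider the linear fields of \cite{ABCDS},
\[
M_\pm p=(\cos\alpha)X_0\pm\tfrac12(\sin\alpha)\nabla q .
\]
They have curl $\mu$ and squared norm $W_2$, and $\dot q=\pm2(\sin\alpha)W_2$ along their flows. By \eqref{first}, the graphs of $M_-$ and $M_+$ are the stable and unstable subspaces of the linearized equation. By the stable manifold theorem, near $\bp$ we have $\dot u=M_-u+O(|u|^2)$ on the incoming arc and $\dot u=M_+u+O(|u|^2)$ on the outgoing arc. In particular, $\dot q<0$ on the first and $\dot q>0$ on the second.

The characteristic polynomial of $M_\pm$ has discriminant $(\lm_1-\lm_2)^2-\mu^2<0$. Hence $\det(p,M_\pm p)\neq0$ for $p\neq0$. Taking $p=(1,0)$ shows that it has the sign of $\mu$. On both arcs, therefore, the polar angle turns in the same direction at a rate bounded away from zero. Viewed as functions of $q\to0$, the two angles tend to infinity with opposite signs. So the arcs meet at points $p'\neq\bp$ arbitrarily near $\bp$.

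Remove from $\gamma$ the loop that runs from such a point $p'$ through $\bp$ back to $p'$. Reattach it, as a loop based at $\bp$, at the endpoint of $\gamma$ that lies at $\bp$. The new path has the same length and area, so it is a minimizer. It has a corner at $p'$, where $\dot q$ jumps from a negative to a positive value. This contradicts Proposition \ref{EL}(a).
\end{proof}

\begin{cor}
Let $W=|z^2-1|^2$, where $z=p_1+ip_2$. For every $A\in\R$, the minimum of $H$ among maps $U\in H^1_{\rm loc}(\R;\R^2)$ with $H(U)<\infty$, $U(\pm\infty)=(\pm1,0)$ and $\mA(U)=A$ is attained by a solution of \eqref{tw}.
\end{cor}

\begin{proof}
By Example \ref{standard} and Theorem \ref{main}, problem \eqref{mp} has a solution $\gamma$ with $|\mu|<\Lambda$. It suffices to show that $\gamma$ is a single arc. Since $\lm_1=\lm_2$ at both wells, Proposition \ref{nobubble} shows this when $\mu\neq0$.

If $\mu=0$, each arc is a geodesic. The local isometry $z\mapsto z^3/3-z$ maps it onto a straight segment, necessarily the one between the critical values $\pm2/3$. The preimage of that segment is real, so each arc is the interval $(-1,1)$. Retracing this interval adds length and no area, so there is only one arc.
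\end{proof}

\end{document}
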